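# A short proof that normal Cayley digraphs of abelian groups of odd order are CI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryabov proved that every abelian $p$-group of order at most $p^5$, with $p$ odd, is an $\mathrm{NCI}^{(2)}$-group, so that all its normal Cayley digraphs are CI. We prove this for every abelian group of odd order. The proof takes a few lines and rests on the identity $x^2-y^2=(x+y)(x-y)$. We then show that a finite abelian group is an $\mathrm{NCI}^{(2)}$-group if and only if its Sylow $2$-subgroup is $C_4$ or $C_2^k$ with $k\le 5$. This contains all four main theorems of Ryabov's paper. The proofs are self-contained and use neither Schur rings nor computer calculations.

## 1. Introduction

Throughout, $G$ is a finite abelian group, written additively, and maps are composed from right to left. Let $T$ be the group of translations $t_a\colon x\mapsto x+a$. Its normalizer in $\mathrm{Sym}(G)$ is the holomorph $\mathrm{Hol}(G)=T\rtimes\mathrm{Aut}(G)$.

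For $S\subseteq G\setminus\{0\}$, the Cayley digraph $\Gamma=\mathrm{Cay}(G,S)$ has vertex set $G$ and arcs $(x,x+s)$ with $s\in S$. It is *normal* if $\mathrm{Aut}(\Gamma)\le\mathrm{Hol}(G)$. It is *CI* if every Cayley digraph over $G$ isomorphic to $\Gamma$ is the image of $\Gamma$ under an automorphism of $G$.

A permutation group $K$ is *$2$-closed* if it contains every permutation that agrees on each pair of points with some element of $K$. Call $K$ *admissible* if it is $2$-closed and $T\le K\le\mathrm{Hol}(G)$. Following Ryabov [9], we call $G$ an *$\mathrm{NCI}^{(2)}$-group* if, in every admissible group, $T$ is the only regular subgroup isomorphic to $G$.

Every normal Cayley digraph $\Gamma$ over such a group is CI, by an argument of Babai [1]. Indeed, $\mathrm{Aut}(\Gamma)$ is admissible. Let $\varphi\colon\mathrm{Cay}(G,S')\to\Gamma$ be an isomorphism, which we may assume fixes $0$. Then $\varphi T\varphi^{-1}$ is a regular subgroup of $\mathrm{Aut}(\Gamma)$ isomorphic to $G$, so it equals $T$. Hence $\varphi\in\mathrm{Aut}(G)$.

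### Previous results

Li [6] raised the problem of describing normal Cayley digraphs that are not CI, and gave examples over cyclic $2$-groups of order at least $8$. Nowitz [7] found a non-CI Cayley graph over $C_2^6$, and Royle [8] exhibited a normal one. Xie, Feng, Ryabov and Liu [10] proved that all normal Cayley digraphs over $C_n$ are CI if and only if $8\nmid n$. Feng and Kovács [5] proved that all Cayley digraphs over $C_p^5$ are CI.

The best results we know for general abelian groups are Ryabov's [9, Theorems 1.1, 1.2, 1.3 and 1.5]:

- **(R1)** An abelian group is $\mathrm{NCI}^{(2)}$ if and only if all its Sylow subgroups are.
- **(R2)** An abelian $2$-group is $\mathrm{NCI}^{(2)}$ if and only if it is $C_4$ or $C_2^k$ with $k\le5$.
- **(R3)** For odd primes $p$, the groups $C_{p^k}$ and $C_{p^k}\times C_p$ are $\mathrm{NCI}^{(2)}$.
- **(R4)** For odd primes $p$, every abelian $p$-group of order at most $p^5$ is $\mathrm{NCI}^{(2)}$.

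His proofs use the structure theory of Schur rings. The proof of (R4) is a case analysis that also depends on the main theorem and several lemmas of [5]. The proof of (R2) uses [5] and computer calculations.

### What is new

**Theorem A.** *Let $G$ be an abelian group of odd order. Then $T$ is the only abelian regular subgroup of any admissible group. In particular, $G$ is an $\mathrm{NCI}^{(2)}$-group, and every normal Cayley digraph over $G$ is CI.*

**Theorem B.** *A finite abelian group is an $\mathrm{NCI}^{(2)}$-group if and only if its Sylow $2$-subgroup is isomorphic to $C_4$ or to $C_2^k$ with $0\le k\le5$.*

Theorem A contains (R3) and (R4), and removes their restrictions on order and rank. Its entire proof is Section 2. Theorem B completes the classification of abelian $\mathrm{NCI}^{(2)}$-groups, and (R1) and (R2) follow from it at once.

We encode an abelian regular subgroup of $\mathrm{Hol}(G)$ by a commutative multiplication on $G$. This device is due to Caranti, Dalla Volta and Sala [2], and was extended from vector spaces to abelian groups in [4]. We prove the little that we need. The new observation is that the map $x\mapsto x+x^2$ then belongs to every admissible group containing that subgroup.

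## 2. Proof of Theorem A

Let $T\le K\le\mathrm{Hol}(G)$, and let $K_0\le\mathrm{Aut}(G)$ be the stabilizer of $0$ in $K$. A map $f\colon G\to G$ agrees on each pair of points with an element of $K$ if and only if

$$\text{for all }x,y\in G\text{ there is }\lambda\in K_0\text{ with }f(x)-f(y)=\lambda(x-y).\tag{1}$$

The element of $K$ in question is $z\mapsto\lambda(z-y)+f(y)$. A map satisfying (1) is injective, hence a permutation. Thus $K$ is $2$-closed if and only if every map that fixes $0$ and satisfies (1) lies in $K_0$. In particular, **if $K$ is admissible, every such map is additive.**

Now let $K$ be admissible and let $R\le K$ be abelian and regular. For the moment, $|G|$ may be even. For $a\in G$, let $r_a$ be the element of $R$ sending $0$ to $a$, and put $\lambda_a=t_a^{-1}r_a\in K_0$. Define a product on $G$ by $a\cdot x=\lambda_a(x)-x$, so that

$$r_a(x)=a+x+a\cdot x .$$

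This product is additive in $x$. It is commutative, because $r_a(x)=r_ar_x(0)=r_xr_a(0)=r_x(a)$. Hence it is additive in both variables.

The map $f(x)=x+x\cdot x$ fixes $0$ and satisfies (1), since

$$f(x)-f(y)=(x-y)+(x+y)\cdot(x-y)=\lambda_{x+y}(x-y).$$

So $f$ is additive, which means that

$$2(x\cdot y)=f(x+y)-f(x)-f(y)=0\qquad\text{for all }x,y\in G.\tag{2}$$

If $|G|$ is odd, all products therefore vanish. Then $r_a=t_a$ for every $a$, and $R=T$. ∎

## 3. Proof of Theorem B: sufficiency

Write $G=P\oplus H$, where $|H|$ is odd and $P$ is isomorphic to $C_4$ or to $C_2^k$ with $k\le5$. Let $K$ be admissible and let $R\le K$ be a regular subgroup isomorphic to $G$. We keep the notation of Section 2 and write $xy$ for $x\cdot y$. We must show that all products vanish.

Evaluating at $0$ gives

$$r_ar_b=r_{a+b+ab}.\tag{3}$$

The $\lambda_a$ commute, being the images of the $r_a$ under the projection $\mathrm{Hol}(G)\to\mathrm{Aut}(G)$. Hence $a(bx)=b(ax)$. Together with commutativity, this shows that the product is associative.

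By (2), all products lie in $P$. Since $H=2H$, (2) also gives $hx=0$ for all $h\in H$ and $x\in G$. So it suffices to consider products of elements of $P$. By (3), the set $R_P=\{r_a:a\in P\}$ is a subgroup of order $|P|$. It is the Sylow $2$-subgroup of $R$, so $R_P\cong P$.

**The case $P=\langle a\rangle\cong C_4$.** By (2), $a^2\in\{0,2a\}$. If $a^2=2a$, then $x^2=2x$ for every $x\in P$, and (3) gives $r_x^2=r_{4x}=1$. This contradicts $R_P\cong C_4$. So $a^2=0$, and all products vanish.

**The case $P\cong C_2^k$, $k\le5$.** For $x\in P$ we have $r_x^2=1$, so $x^2=0$ by (3). Regard $P$ as an $\mathbb F_2$-vector space, and let $W$ be the span of all products. Suppose that $W\ne0$.

*Step 1: $PW=0$.* Suppose that $abc\neq0$ with $a,b,c\in P$. Then $ab$, $ac$ and $abc$ are linearly independent, as one sees by multiplying a linear relation by $c$ and by $b$. All three lie in the image of the linear map $x\mapsto ax$ on $P$. But this map has square zero, so its rank is at most $k/2<3$, a contradiction.

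*Step 2: there is a hyperplane $U$ of $P$ such that $zP=W$ for every $z\in P\setminus U$.* If $\dim W=1$, take any hyperplane containing the proper subspace $\{z\in P:zP=0\}$.

Otherwise $d=\dim P/W\le3$. Since $PW=0$ and squares vanish, $2\le\dim W\le\binom d2$. Hence $d=3$ and $\dim W=2$. Let $a,b,c$ be a basis of a complement to $W$. The products $bc$, $ac$, $ab$ are linearly dependent, so after permuting $a,b,c$ there are $\beta,\gamma\in\mathbb F_2$ with

$$0=bc+\beta ac+\gamma ab=(b+\beta a)(c+\gamma a).$$

Thus the product vanishes on the hyperplane $U=\langle b+\beta a,\ c+\gamma a\rangle+W$. If $z\in P\setminus U$, then $P=\langle z\rangle+U$ and $z^2=0$. So every product lies in $zU$, and $zP=W$.

*Step 3: a contradiction.* Put $N=U\oplus H$, a subgroup of index $2$ in $G$. Fix $z\in P\setminus U$ and define

$$f(x)=\begin{cases}x,&x\in N,\\ \lambda_z(x)=x+zx,&x\notin N.\end{cases}$$

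Condition (1) is clear when $x-y\in N$. When $x-y\notin N$, Step 2 gives $(x-y)P=W$, so

$$f(x)-f(y)\in(x-y)+W=\{\lambda_c(x-y):c\in P\}.$$

Hence $f$ is additive. It agrees with $\lambda_z$ on $G\setminus N$, which generates $G$, so $f=\lambda_z$. As $f$ fixes $U$ pointwise, $zU=0$. Since also $z^2=0$, we get $W=zP=0$, a contradiction. ∎

The idea of contradicting normality with a piecewise defined map, as in Step 3, comes from the theory of generalized wreath products; see [3] and [9, Lemma 3.3].

## 4. Proof of Theorem B: necessity

Suppose that the Sylow $2$-subgroup $P$ of $G$ is not on the list. We give an admissible group $K$ with a regular subgroup $R\ne T$ isomorphic to $G$. The constructions are adapted from [9, Section 7], which draws on the examples of Li [6] and Nowitz [7]. Criterion (1) lets us check them by hand.

**Case 1: $P$ is neither elementary abelian nor $C_4$.** Write $G=\langle a\rangle\oplus B$, where $a$ has order $2^m\ge4$. If $m\ge3$, put $w=2^{m-1}a$. If $m=2$, then $|B|$ is even, and we let $w$ be an involution in $B$. In both cases $2a+w$ has order $2^{m-1}$, and

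$$N=\langle 2a\rangle\oplus B=\langle 2a+w\rangle\oplus B$$

is a subgroup of index $2$ containing $w$. Let $\sigma$ fix $N$ pointwise and add $w$ to each element outside $N$. This is an automorphism of $G$ of order $2$. Put $K=T\langle\sigma\rangle$.

To see that $K$ is $2$-closed, let $f$ fix $0$ and satisfy (1). Then $f(a)\in\{a,\sigma(a)\}$. Replacing $f$ by $\sigma f$ if necessary, assume that $f(a)=a$. Since $K_0$ fixes $N$ pointwise, (1) with $y=0$ and with $y=a$ shows that $f$ fixes $N$ and $a+N$ pointwise. So $f=1$, and $K$ is admissible.

The element $r=t_a\sigma\notin T$ commutes with the translations by $N$, and $r^2=t_{2a+w}$. The abelian group $R=\langle r,\ t_b:b\in B\rangle$ therefore contains all translations by $N$, and $r$ swaps the two cosets of $N$. So $R$ is transitive, hence regular, and $|R|=|G|$. Since $r^{2^m}=1$, the group $R$ is a quotient of $C_{2^m}\times B\cong G$. Thus $R\cong G$.

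**Case 2: $P\cong C_2^k$ with $k\ge6$.** Write $G=V\oplus V\oplus B$ with $V=\mathbb F_2^3$. We use the standard bilinear form $\langle u,v\rangle$ and the cross product $u\times v$ on $V$. Over $\mathbb F_2$ they satisfy

$$u\times v=v\times u,\qquad v\times v=0,\qquad\langle u\times v,v\rangle=0.$$

The automorphisms

$$\sigma_c(v,w,b)=(v,\ w+c\times v,\ b),\qquad c\in V,$$

form a group $M$. Put $K=TM$.

Let $f$ fix $0$ and satisfy (1). Taking $y=0$ shows that $f$ changes only the second coordinate. Taking $x$ and $y$ with equal first coordinates shows that the change depends only on the first coordinate. So $f(v,w,b)=(v,w+q(v),b)$ for some $q\colon V\to V$ with $q(0)=0$. By (1), $q(u)+q(v)$ has the form $c\times(u+v)$, and hence

$$\langle q(u)+q(v),\,u+v\rangle=0\qquad\text{for all }u,v\in V.$$

Putting $v=0$ gives $\langle q(u),u\rangle=0$. Expanding then gives $\langle q(u),v\rangle=\langle q(v),u\rangle$. The right side is linear in $u$ for every $v$, so $q$ is linear, and its matrix is symmetric with zero diagonal. These eight matrices are exactly those of the maps $v\mapsto c\times v$. Hence $f\in M$, and $K$ is admissible.

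For $g=(v,w,b)$, put $r_g=t_g\sigma_v\in K$. Then $r_g(0)=g$, and for $g'=(v',w',b')$ we have

$$r_gr_{g'}=r_{g+g'+(0,\,v\times v',\,0)}.$$

So $R=\{r_g:g\in G\}$ is an abelian regular subgroup of $K$, and it differs from $T$. The elements $r_g$ with $b=0$ form a group of order $2^6$ and exponent $2$, and $R$ is the direct product of this group with the group of translations by $B$. Thus $R\cong G$. ∎
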